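\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newtheorem{result}{Result}
\begin{document}
\title{\bf Regular Charged Gravastars in $f(R,T)$ Gravity: Conformal Motion and the Exact Range of Mass, Charge and Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which masses $M$, charges $Q$ and radii $\RR$ are possible for a regular, horizonless charged gravastar in $f(R,T)=R+2\beta T$ gravity with $\beta>-1/4$. The gravastar is an isotropic fluid with $p=-\rho$ in the core and $p=\rho$ in a shell of finite thickness, joined to the Reissner-Nordstr\"{o}m exterior without surface stresses. Let $C=(3-5M/\RR+2Q^2/\RR^2)(1-2M/\RR+Q^2/\RR^2)^{-1/2}$. Allowing time-dependent conformal Killing vectors, we obtain all such gravastars with conformal motion in terms of Legendre functions. They exist if and only if $2Q^2<3M\RR$ and $C<3$. Without conformal motion, infinitely smooth gravastars exist if and only if $2Q^2<3M\RR$ and $C<c_*$, where $3.078<c_*<3.082$. No regular static charged fluid sphere obeying the dominant energy condition reaches $C=c_*$. The compactness of the de Sitter core has the sharp upper bound $(23+\sqrt{17})/32$. For $|Q|<M$, the length and entropy of the shell are unbounded at fixed mass, charge, radius and core compactness. All results include general relativity as the case $\beta=0$.
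\end{abstract}

\section{Introduction}

Whether gravitational collapse must end in a black hole is a basic question of relativistic astrophysics. Mazur and Mottola (2004) proposed a different end state, the gravastar, which has neither a horizon nor a central singularity. It consists of a core with equation of state (EoS) $p=-\rho$, a shell of stiff fluid with $p=\rho$, and a vacuum exterior. In their model the three domains are held together by infinitely thin layers of surface stress.

In general relativity (GR), Visser and Wiltshire (2004) reduced the shell to a single such layer. Horvat and Iliji\'{c} (2007) showed that the dominant energy condition (DEC) then limits the compactness $2M/\RR$ to $24/25$. Cattoen et al. (2005) found that a gravastar without these layers needs anisotropic stresses. Recently, Rahaman et al. (2026) gave an exact thick shell, but it has $p=-\rho/5$ and still needs surface stresses.

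An electric field is a natural source of anisotropy. Horvat et al. (2009) constructed charged gravastars obeying the DEC, using either a thin layer or, numerically, a fluid that is itself anisotropic. Andr\'{e}asson (2009) found a sharp mass-radius bound for charged spheres, under pressure conditions that exclude both the core and the shell of a gravastar. Karageorgis and Stalker (2008) obtained the sharp bound under the DEC, for non-negative radial pressure. That sign condition fails in a gravastar core and at the surface of every body with net charge.

Gravastars have also been studied in the $f(R,T)$ theory of Harko et al. (2011), for example by Das et al. (2017). Exact solutions are often sought by imposing a conformal Killing vector. Usmani et al. (2011) did this for charged gravastars in GR, and Sharif and Waseem (2019) extended the construction to $f(R,T)=R+2\beta T$. In these solutions the mass function vanishes at the center, but the density diverges like $r^{-2}$, so the center is a curvature singularity. Bhar and Rej (2021) noted this divergence and attributed it to the conformal symmetry. The matching again relies on surface stresses.

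In this paper, we remove both the singularity and the surface stresses while keeping the isotropic fluid and the two original EoS. We also find exactly when this can be done. The answer is expressed through
\begin{equation}\label{C}
C=\frac{3-5M/\RR+2Q^2/\RR^2}{\sqrt{1-2M/\RR+Q^2/\RR^2}},
\end{equation}
where $\RR$ is the outer radius. Besides the elementary condition $2Q^2<3M\RR$, the necessary and sufficient condition is $C<3$ with conformal motion (Result 1) and $C<c_*$ without it (Result 2). The constant $c_*$ is the one found numerically by Karageorgis and Stalker, and our necessity proof adapts their phase-plane method, which goes back to Bondi (1964). We show that their bound survives negative pressure, and that smooth gravastars fill the whole range below it for every charge. Result 3 gives the sharp bound on the core and shows that the shell entropy has no maximum.

Section \textbf{2} recalls the theory. Section \textbf{3} reduces the field equations to a plane system and characterizes conformal motion. In section \textbf{4}, we construct the solutions and determine their range. Section \textbf{5} treats the redshift, charge, core size, length, energy and entropy. The last section collects the conclusions.

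\section{Fundamentals of $f(R,T)$ Gravity}

We use the same theory as Sharif and Waseem (2019), with unit gravitational coupling, the model $f(R,T)=R+2\beta T$, the matter Lagrangian $L_m=-p$, and the perfect fluid $T_{\gamma\delta}=(\rho+p)U_\gamma U_\delta-pg_{\gamma\delta}$. The field equations are
\begin{equation}\label{fe}
G_{\gamma\delta}=T_{\gamma\delta}+E_{\gamma\delta}+\beta Tg_{\gamma\delta}+2\beta(T_{\gamma\delta}+pg_{\gamma\delta}),
\end{equation}
where $T=\rho-3p$ and $E_{\gamma\delta}$ is the electromagnetic energy-momentum tensor. These are Einstein's equations for the electromagnetic field and an effective fluid with
\[
\tilde\rho=\rho+\beta(3\rho-p),\qquad \tilde p=p-\beta(\rho-3p).
\]
It follows that
\begin{equation}\label{eff}
\tilde\rho+\tilde p=(1+2\beta)(\rho+p),\qquad
\tilde\rho-\tilde p=(1+4\beta)(\rho-p).
\end{equation}
We assume $\beta>-1/4$ throughout. Each of the conditions $p=-\rho$, $p=\rho$ and $\rho\geq|p|$ (the DEC) then holds for the physical fluid exactly when it holds for the effective one. The source in Eq.(\ref{fe}) contains no derivatives of $\rho$ or $p$. Hence a junction is free of surface stresses when the induced metric and the extrinsic curvature are continuous (the Darmois conditions).

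\section{Field Equations With Conformal Motion}

We write the static spherical metric as
\begin{equation}\label{metric}
ds^2=N(r)^2dt^2-\frac{dr^2}{w(r)^2}-r^2d\Omega^2,\qquad N,w>0,
\end{equation}
and normalize the enclosed charge $q(r)$ so that the electric energy density is $q^2/r^4$. Maxwell's equations define the charge density in terms of $dq/dr$. Introduce $x$ by $dx=dr/(rw)$ and denote $d/dx$ by a dot, so that $\dot r=rw$. Put
\[
k=\frac{\dot N}{N},\qquad A=\frac{r^2}{2}(\tilde\rho+\tilde p),\qquad
B=\frac{r^2}{2}(\tilde\rho-\tilde p),\qquad z=\frac{q^2}{r^2}.
\]
The $tt$, $rr$ and angular components of Eq.(\ref{fe}) become
\begin{align}
1-w^2-2\dot w&=A+B+z,\label{e1}\\
w^2+2kw-1&=A-B-z,\label{e2}\\
\dot k+k^2+\dot w&=A-B+z.\label{e3}
\end{align}
We shall use the abbreviations
\begin{gather*}
c=k+3w,\qquad \ell=k+w,\qquad \GG=1-w^2-k^2,\\
y=w^2+2kw-1=2cw-5w^2-1,\qquad \Delta=1-w^2+kw=1+cw-4w^2.
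\end{gather*}
The quantity $4c^2$ is the function $w_5$ of Karageorgis and Stalker (2008). Adding Eqs.(\ref{e1}) and (\ref{e2}), and subtracting (\ref{e1}) from (\ref{e3}), gives the equivalent system
\begin{equation}\label{sys}
\dot w=kw-A,\qquad \dot c=\GG-2B,\qquad z=A-B-y.
\end{equation}
Every solution of (\ref{sys}) with $w>0$ and $z\geq0$ yields a solution of the field equations, in which $r$ and $N$ are fixed up to constant factors. The DEC reads $A,B\geq0$. The core has $A=0$ and the shell has $B=0$. The Darmois conditions say that $r,N,w,c$ are continuous.

For $r\geq\RR$ we take the Reissner-Nordstr\"{o}m solution
\begin{equation}\label{RN}
N^2=w^2=1-\frac{2M}{r}+\frac{Q^2}{r^2},\qquad \rho=p=0,\qquad q=Q.
\end{equation}
\emph{We always assume that $M>0$ and that there is no horizon, i.e., $1-2M/r+Q^2/r^2>0$ for all $r\geq\RR$.} We use the following terms.
\begin{itemize}
\item A \emph{regular body} is a solution with this exterior in which $w(0)=1$ and $\rho$, $p$, $q/r^2$ are bounded and piecewise smooth. The Darmois conditions hold at the finitely many jumps. A jump of $q$ is a sheet of charge with no surface energy or stress, as in Lemos and Zanchin (2011).
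\item A \emph{gravastar} is a regular body with $\rho=-p>0$ for $r<r_1$ and $\rho=p>0$ for $r_1<r<\RR$, where $0<r_1<\RR$.
\item A gravastar is \emph{smooth} if the metric, $\rho$, $p$ and $q$ are $C^\infty$ everywhere. It then has no sheets of any kind.
\end{itemize}
In a regular body, Eq.(\ref{e1}) integrates to $r(1-w^2)=\int_0^r(A+B+z)\,dr$. Thus $1-w$ is $O(r^2)$, and so is $k$ by Eq.(\ref{e2}). The center corresponds to $x\to-\infty$ and $(w,c)\to(1,3)$. The DEC gives $w\leq1$. The curvature is bounded, since its orthonormal components are linear combinations of $\tilde\rho$, $\tilde p$, $q^2/r^4$ and $(1-w^2)/r^2$.

At the surface, the solution must reach the point $P=(w_2,C)$, where $w_2=w(\RR)$ and $C$ is given by Eq.(\ref{C}). At this point
\begin{equation}\label{surf}
y=-\frac{Q^2}{\RR^2},\quad \Delta=\frac{3M\RR-2Q^2}{\RR^2},\quad
w\ell=1-\frac{M}{\RR},\quad w^2(\ell^2-1)=\frac{M^2-Q^2}{\RR^2}.
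\end{equation}
We have $\ell>-1$ at $P$, since otherwise $\RR<M$ and $|Q|\leq M$, and there would be a horizon. Also, $c\geq3$ implies $y\geq(1-w)(5w-1)$. Hence, at a surface with $w_2<1$,
\begin{equation}\label{fifth}
C\geq3\quad\Longrightarrow\quad w_2\leq\tfrac15,\quad k>2,\quad \GG<0.
\end{equation}

We say that a domain \emph{admits conformal motion} if its metric is smooth and has a conformal Killing vector $\zeta=\zeta^t(t,x)\partial_t+\zeta^x(t,x)\partial_x$ with $\zeta^x\not\equiv0$. The criterion for this is known (Maartens et al. 1995; Tupper et al. 2012), and we recall its derivation. With $Y=N/r$,
\[
ds^2=r^2\left(Y^2dt^2-dx^2-d\Omega^2\right).
\]
As $\zeta$ preserves $d\Omega^2$, it is conformal exactly when it is a Killing vector of $Y^2dt^2-dx^2$. It then preserves the curvature of this two-metric, which is proportional to $\ddot Y/Y$. If $\zeta^x$ vanished on an open set, $\zeta$ would be a constant multiple of $\partial_t$ there, and hence on the whole domain. So $\zeta^x\neq0$ on a dense set, and
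\begin{equation}\label{K}
K:=\frac{\ddot Y}{Y}=\dot v+v^2=1-6kw+4A-2B\quad\text{is constant}.
\end{equation}
Here $v=\dot Y/Y=k-w$, and the last equality follows from (\ref{sys}). Conversely, if $K$ is constant, then so is $e_0=\dot Y^2-KY^2$. Substitution shows that
\begin{equation}\label{ckv}
\zeta=\frac{d\tau}{dt}\,\partial_x-v\,\tau(t)\,\partial_t,\qquad \frac{d^2\tau}{dt^2}=e_0\tau,
\end{equation}
satisfies $\mathfrak L_\zeta g_{\gamma\delta}=2w\,(d\tau/dt)\,g_{\gamma\delta}$. The vector used by Usmani et al. (2011) and by Sharif and Waseem (2019) is the special case $v=K=0$, in which $N\propto r$.

\section{Regular Gravastar Solutions}

We first study \emph{conformal gravastars}, whose core and shell each admit conformal motion. The symmetry is dropped in subsections \textbf{4.4} and \textbf{4.5}.

\subsection{The Interior Domain}

For $A=0$, Eq.(\ref{sys}) gives $N\propto w$, so we may take $Y=w/r$ in Eq.(\ref{K}). With $s=1/r$ we have $d/dx=-Y\,d/ds$, and Eq.(\ref{K}) becomes $d^2(Y^2)/ds^2=2K$. Therefore $w^2=K+a_1r+a_2r^2$ with constants $a_1,a_2$. Regularity forces $K=1$ and $a_1=0$. Equations (\ref{eff}), (\ref{sys}) and (\ref{K}) then yield
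\begin{equation}\label{dS}
w^2=1-H^2r^2,\qquad \rho=-p=\frac{3H^2}{1+4\beta},\qquad q=0.
\end{equation}
The core of a conformal gravastar is thus neutral de Sitter space. The singularity of the earlier models comes from the choice $K=0$. In the $(w,c)$ plane, the solution (\ref{dS}) follows the \emph{de Sitter curve}
\begin{equation}\label{dScurve}
c=4w-\frac1w,\qquad 0<w<1.
\end{equation}
On this curve $\Delta=0$, $v=-1/w$, $kw=w^2-1<0$, $y<0$, $\ell<1$ and $c<3$.

\subsection{The Intermediate Shell}

Set $B=0$ and $\lambda=(K-1)/2$, where $K$ is now the constant of the shell. Equations (\ref{sys}) and (\ref{K}) give
\begin{equation}\label{shell}
A=\frac{\lambda+3kw}{2},\qquad \dot w=-\frac{\lambda+kw}{2},\qquad \dot c=\GG.
\end{equation}
Let $w_1=w(r_1)$. The condition $A\geq0$ at $r_1$ requires $\lambda\geq3(1-w_1^2)>0$. Throughout the shell it gives $\lambda+kw\geq2\lambda/3$. Hence $w$ strictly decreases, and
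\begin{equation}\label{slope}
\frac{dc}{dw}=-\frac{2\GG}{\lambda+kw}.
\end{equation}

We also have $K>w_1^{-2}$. Otherwise $7-6w_1^2\leq K\leq w_1^{-2}$, which forces $w_1^2\leq1/6$. Then $v$ starts at $-1/w_1\leq-\sqrt K$ and cannot increase, because $\dot v=K-v^2$. This gives $\ell=v+2w\leq2w_1-1/w_1<-1$ at the surface, which is excluded.

Consequently $\xi=v/\sqrt K$ lies in $(-1,1)$ and obeys $\dot\xi=\sqrt K(1-\xi^2)$. The second equation in (\ref{shell}) is linear in $\psi=\sqrt r$:
\[
\ddot\psi+\frac v2\dot\psi+\frac{K-1}{8}\psi=0,\quad\text{i.e.,}\quad
(1-\xi^2)\psi_{\xi\xi}-\frac32\xi\psi_\xi+\frac{K-1}{8K(1-\xi^2)}\psi=0.
\]
The substitution $\psi=(1-\xi^2)^{1/8}F(\xi)$ turns it into the associated Legendre equation of degree $-1/4$,
\begin{equation}\label{leg}
(1-\xi^2)F_{\xi\xi}-2\xi F_\xi-\left[\frac{3}{16}+\frac{\mu^2}{1-\xi^2}\right]F=0,\qquad \mu^2=\frac{2-K}{16K}.
\end{equation}
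The shell of every conformal gravastar is therefore
\begin{gather}
ds^2=r^2\left[\frac{Y_0^2\,dt^2}{1-\xi^2}-\frac{d\xi^2}{K(1-\xi^2)^2}-d\Omega^2\right],\qquad r=(1-\xi^2)^{1/4}F^2,\label{sol1}\\
w=2\sqrt K\left[(1-\xi^2)\frac{F_\xi}{F}-\frac\xi4\right],\qquad k=w+\sqrt K\,\xi,\label{sol2}\\
\rho=p=\frac{K-1+6kw}{4(1+2\beta)r^2},\qquad q^2=r^2\left(\frac{K+3}{4}-w^2-\frac{kw}{2}\right).\label{sol3}
\end{gather}
Here $F$ is the real solution of Eq.(\ref{leg}) fixed by $r=r_1$ and $w=w_1$ at $\xi=-1/(\sqrt Kw_1)$. The constant $Y_0$ is fixed by continuity of $N$. No thin-shell approximation has been made.

\subsection{The Exterior Domain and Matching Constraints}

We now determine which exteriors can be attached. One condition is elementary. From (\ref{sys}), after eliminating $B=A-y-z$, we find $\dot\Delta=-w\Delta+2wz+A(3w-k)$. Hence
\begin{equation}\label{Delta}
\frac{d}{dx}\left(\frac{rN\Delta}{w}\right)=rN\left[2z+A\left(2+\frac1{w^2}\right)\right].
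\end{equation}
The expression being differentiated vanishes at the center. By Eq.(\ref{surf}), any regular body with $A\geq0$ has $2Q^2\leq3M\RR$, and therefore $w_2<1$. The inequality is strict for a gravastar, since $A>0$ in its shell.

Next we show that a conformal gravastar has $C<3$. Put
\[
u=1-w,\qquad h=c-3,\qquad\text{so that}\qquad k=h+3u.
\]
For $0\leq u<1$,
\begin{equation}\label{Gbound}
h\geq0\quad\Longrightarrow\quad k\geq3u,\qquad \GG\leq2u(1-5u).
\end{equation}
Suppose that $C\geq3$. By Eq.(\ref{fifth}), the shell ends at $u_2\geq4/5$. It starts with $h<0$. Let $u_0$ be the supremum of the values of $u$ in the shell at which $h<0$. Then $h(u_0)=0$ and $h\geq0$ on $[u_0,u_2]$. The slope $dh/du=2\GG/(\lambda+kw)$ is non-negative at $u_0$, so $u_0\leq1/5$.

The function $c$ increases only inside the disc $w^2+k^2<1$, where $c<\sqrt{10}$. Hence $c\leq\sqrt{10}$ throughout the shell, and $0<kw\leq c^2/12<1$ on $[u_0,u_2]$. For $u_0\leq u\leq1/5$ we also have $kw\geq3u(1-u)\geq2u$, so that $\lambda+kw\geq2u(\lambda+1)$. Integrating the slope with these bounds and (\ref{Gbound}), we obtain
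\[
(\lambda+1)h(u_2)\leq\int_0^{1/5}2(1-5u)\,du-\int_{1/5}^{4/5}4u(5u-1)\,du=\frac15-\frac{54}{25}<0.
\]
This contradicts $C\geq3$.

Conversely, take any point $(w_2,C)$ with $w_2>0$, $\Delta>0$ and $C<3$. The line $c=C$ crosses the de Sitter curve transversally at
\begin{equation}\label{winf}
w_\infty=\frac{C+\sqrt{C^2+16}}{8}.
\end{equation}
The conditions $\Delta>0$ and $C<3$ say precisely that $w_2<w_\infty<1$. Integrate Eq.(\ref{slope}) from $(w_2,C)$ towards larger $w$. On compact sets its right-hand side is smooth in $1/\lambda$ near $1/\lambda=0$, where it vanishes. For every sufficiently large $K$, the solution therefore meets the de Sitter curve at $w_1=w_\infty+O(K^{-1})$. Along it, both $A$ and $z=A-y$ equal $K/4+O(1)$ and are positive. If $(w_2,C)$ is the surface point of a given exterior, we scale $r$ so that the shell ends at $\RR$, and attach the core (\ref{dS}) with $H^2r_1^2=1-w_1^2$. All Darmois conditions then hold. We have proved the following.

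\begin{result}
A conformal gravastar with mass $M$, charge $Q$ and radius $\RR$ exists if and only if
\[
2Q^2<3M\RR\qquad\text{and}\qquad C<3.
\]
In that case there is one for every sufficiently large $K$. Every conformal gravastar is given by Eqs.(\ref{RN}), (\ref{dS}) and (\ref{leg})--(\ref{sol3}).
\end{result}

These solutions have bounded curvature and no surface stresses, but they do carry sheets of charge. This cannot be avoided under conformal motion, because $z$ jumps at $r_1$ from $0$ to $A-y>0$.

\subsection{The Limit Set by the Dominant Energy Condition}

The limiting constant comes from the neutral stiff fluid, for which $B=z=0$ and $A=y$. The system (\ref{sys}) becomes
\begin{equation}\label{neutral}
\dot u=V:=k(1-u)-u(2-u),\qquad \dot h=\GG=u(2-u)-k^2.
\end{equation}
The origin is a saddle with eigenvalues $2$ and $-1$ and unstable direction $h=u$. Follow the unstable branch into $u>0$. As long as $\GG>0$, we have $h>0$, hence $u<1/5$ by (\ref{Gbound}), and $V\geq u(1-2u)>0$. So $\GG$ has a first zero at a finite $x$, with $u=u_*<1/5$. Up to that point the branch is the graph of an increasing function $h=\gamma(u)$, with $\gamma'(u_*)=0$. We define
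\begin{equation}\label{cstar}
c_*=3+\gamma(u_*).
\end{equation}

This number can be enclosed by hand. Substituting a power series in $\gamma'V=\GG$ gives $\gamma=u-\frac{14}{5}u^2-\frac{46}{25}u^3+O(u^4)$. On the curve $h=p_a(u):=u-\frac{14}{5}u^2-au^3$, direct expansion yields
\[
\frac{d}{dx}(p_a-h)=u^3\left[\frac{322}{25}-7a+\left(16a-\frac{196}{25}\right)u+\left(3a^2-\frac{42a}{5}\right)u^2-2a^2u^3\right].
\]
For $a=9/5$ the bracket is $0.28+20.96u-5.4u^2-6.48u^3$, which is positive on $[0,0.2]$. For $a=5/2$ it is $-4.62+32.16u-2.25u^2-12.5u^3$, which is negative on $[0,0.14]$. The branch starts between the two curves. It therefore stays below $p_{9/5}$ up to $u_*$, and above $p_{5/2}$ while $u\leq0.14$. On $h=p_{9/5}$,
\[
\GG=u(2-17u+22.4u^2+6.56u^3-10.08u^4-3.24u^5)>0\quad\text{for }0<u\leq0.14.
\]
Since $\GG$ decreases with $h$ when $k>0$, this shows that $u_*>0.14$. Finally, $p_{5/2}(0.14)=0.07826$ and $p_{9/5}<0.082$ on $[0,0.2]$. Thus
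\begin{equation}\label{encl}
3.078<c_*<3.082.
\end{equation}
This agrees with the numerical value $4c_*^2\approx37.924$, or $c_*\approx3.079$, reported by Karageorgis and Stalker (2008). They derived $c\leq c_*$ when the total radial and tangential pressures lie between zero and the energy density. We now obtain this bound without the sign restriction.

Extend $\gamma$ by the constant $\gamma(u_*)$ for $u\geq u_*$. The extension is $C^1$, non-negative and non-decreasing. On its constant part $\GG\leq0$, because $\GG$ vanishes at $u_*$ and has $u$-derivative $2w-6k<0$, as $k>0.42$. Hence $\GG-\gamma'V\leq0$ on the whole graph of $\gamma$.

Consider any regular body obeying the DEC. It has $0\leq u<1$ and $\dot h\leq\GG$. Since $A=y+B+z\geq y$, it also has $\dot u=A-kw\geq V$. The function $\Phi=h-\gamma(u)$ therefore satisfies
\[
\dot\Phi\leq\GG-\gamma'(u)V.
\]
At fixed $u$, the right-hand side strictly decreases with $k$ for $k\geq0$. It is non-positive on the graph, where $k=\gamma+3u\geq0$. So $\dot\Phi<0$ wherever $\Phi>0$. If $\Phi$ were positive at some $x$, it would be larger at all earlier $x$, whereas $\Phi\to0$ at the center. Thus $c\leq c_*$ everywhere. If $C=c_*$, then Eq.(\ref{fifth}) would give $\dot c<0$ just inside the surface, and hence $c>c_*$ there. We conclude that
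\begin{equation}\label{nec}
C<c_*\quad\text{for every regular body obeying the DEC}.
\end{equation}

\subsection{Smooth Gravastars}

We now show that smooth gravastars fill this range. By an \emph{arc} we mean a solution of
\begin{equation}\label{arc}
\dot w=kw-A,\qquad \dot c=\GG,\qquad 0<w<1,
\end{equation}
on a compact interval, with piecewise smooth $A>\max(0,y)$. This inequality is also required of the one-sided limits. An arc describes stiff matter with $\rho>0$ and $q\neq0$. Consecutive arcs can be joined to form an arc.

\medskip\noindent\textit{Reaching the surface.}
Let $2Q^2<3M\RR$ and $C<c_*$. We claim that some arc leads from the de Sitter curve to $P$. By subsection \textbf{4.3}, every point with $\Delta>0$ and $c<3$ is reached in this way. This settles the case $C<3$. It also covers all points with $0<w<1$, $k>0$ and $c<3$.

Let $3\leq C<c_*$, so that $w_2\leq1/5$. Integrating Eq.(\ref{slope}) with large $\lambda$ gives an arc to $P$ from a point $P'$ with $u=u_*$ and $2.9<c<c_*$. At $P'$ we have $k>0$, so we are done if $c<3$ there. Otherwise $P'$ lies in
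\[
W=\{0<u\leq u_*,\ 0\leq h<\gamma(u)\}.
\]
In $W$ we have $\GG>0$, $V\geq u(1-2u)>0$ and $y\geq u(4-5u)>0$. Follow the neutral system (\ref{neutral}) backwards from $P'$. Both $u$ and $h$ decrease, and by uniqueness the orbit cannot meet the graph of $\gamma$ or the origin. If it stayed in $W$ forever, it would converge to the only equilibrium in the closure of $W$, which is the origin. It would then lie on the unstable branch, a contradiction.

The orbit therefore crosses $h=0$ and reaches a point with $c<3$ and $k>0$, with $y>0$ all along. Replace $A=y$ by $A=y+\varepsilon$ and integrate backwards from $P'$ over the same interval. For small $\varepsilon>0$ this is an arc whose initial point still has $c<3$ and $k>0$. The claim follows.

\medskip\noindent\textit{Varying the end point.}
Take any arc on $[0,X]$ from a point $P_0$ of the de Sitter curve to $P$. Choose an open interval $I\subset(0,X)$ on which $A$ is smooth and $k<0$. This is possible because $k<0$ at $P_0$. The derivative of the end point with respect to smooth variations of $A$ with compact support in $I$ has rank two. If it did not, there would be a non-zero solution $(\pi_1,\pi_2)$ of the adjoint of the linearization of (\ref{arc}) with $\pi_1=0$ on $I$. But the adjoint equation
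\[
\dot\pi_1=-(c-6w)\pi_1-(6k-2w)\pi_2
\]
would then force $\pi_2=0$ on $I$ as well. So there are smooth functions $b_1,b_2$, compactly supported in $I$, such that the end point for $A+s_1b_1+s_2b_2$ has an invertible derivative at $(s_1,s_2)=0$.

\medskip\noindent\textit{Removing the jumps.}
Let $\chi(t)$ be a smooth non-decreasing function that equals $0$ for $t\leq0$, equals $e^{-1/t}$ for small $t>0$, and equals $1$ exactly for $t\geq1$. For small $\eta>0$, let $\bar A$ be a smooth function that agrees with $A$ except within distance $\eta$ of its jumps. There we take a convex combination of smooth extensions of the two adjacent pieces. In the system (\ref{sys}), use
\begin{align*}
A_\eta&=\chi\!\left(\frac x\eta-1\right)\chi\!\left(\frac{X-x}{\eta}\right)\bar A+s_1b_1+s_2b_2,\\
B_\eta&=-y\left[1-\chi\!\left(\frac x\eta\right)^2\right].
\end{align*}
For $x\leq0$, the solution through $P_0$ is the de Sitter core. For $0<x<\eta$ it is a charged layer with $p=-\rho$, of the kind used in electromagnetic mass models (Tiwari et al. 1984). For $\eta<x<X$ it is stiff, and for $x\geq X$ it contains no fluid.

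Solve forwards from $P_0$ at $x=0$ and backwards from $P$ at $x=X$, and take the difference of the two solutions at $X-\eta$. The changes involving $\eta$ are uniformly bounded and confined to a set of measure $O(\eta)$. By Gronwall's inequality, as $\eta\to0$ the difference converges to the end-point map minus $P$, uniformly for $(s_1,s_2)$ in a small closed disc. This limit has a non-degenerate zero at the origin. By invariance of the Brouwer degree, the difference vanishes at some $(s_1,s_2)$ that tends to zero with $\eta$. We obtain a $C^\infty$ solution that ends at $P$ and converges uniformly to the original arc. We normalize it by $r(X)=\RR$.

It remains to check that $z$ is the square of a smooth function. On $[0,2\eta]$ we have $y<0$ and $z=A_\eta-y\,\chi(x/\eta)^2$. This is positive for $x>0$ and has the smooth root $\chi(x/\eta)\sqrt{-y}$ near $x=0$. On $[2\eta,X-\eta]$ the strict inequalities $A>0$ and $z>0$ of the arc persist for small $\eta$. On $[X-\eta,X]$, Eq.(\ref{arc}) gives $d(r^2y)/dx=r^2(4w-2k)A_\eta$. Since $\chi$ is monotone, it follows that
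\begin{equation}\label{cap}
r^2z=Q^2+r^2A_\eta+\int_x^Xr^2(4w-2k)A_\eta\,dx=Q^2+r^2A_\eta\,[1+O(\eta)].
\end{equation}
So $z>0$ for $0<x<X$. If $Q\neq0$, then $q=\operatorname{sgn}(Q)\,r\sqrt z$ joins the constant $Q$ smoothly. If $Q=0$, Eq.(\ref{cap}) shows that near $X$ the function $z$ is bounded below by a positive multiple of $e^{-\eta/(X-x)}$. Each derivative of $z$ is bounded by this exponential times a power of $(X-x)^{-1}$. Hence all derivatives of $\sqrt z$ tend to zero at $X$, and $q=r\sqrt z$ is again smooth.

Thus every arc from the de Sitter curve to $P$ can be approximated by smooth gravastars with exactly the same $M$, $Q$, $\RR$ and $P_0$. Together with Eqs.(\ref{Delta}), (\ref{encl}) and (\ref{nec}), this proves the following.

\begin{result}
Let $c_*\in(3.078,3.082)$ be defined by Eq.(\ref{cstar}). For given $M$, $Q$ and $\RR$, the following are equivalent:
\begin{itemize}
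\item[(i)] a gravastar exists;
\item[(ii)] a smooth gravastar exists that is exactly de Sitter near its center;
\item[(iii)] $2Q^2<3M\RR$ and $C<c_*$.
\end{itemize}
Moreover, $C<c_*$ holds for every regular body obeying the DEC, whatever its EoS.
\end{result}

\section{Physical Aspects of the Solutions}

\subsection{Radius and Surface Redshift}

Suppose that $|Q|\geq M$ and $2Q^2<3M\RR$. Then Eq.(\ref{surf}) gives $\ell\leq1$, so $C=\ell+2w_2<3$ holds automatically. In particular, for $|Q|=M$ there are conformal gravastars and smooth gravastars of every radius $\RR>M$. Their surface redshift $Z=1/w_2-1$ is unbounded.

For $|Q|<M$, it is the condition $2Q^2<3M\RR$ that holds automatically. As a function of $\RR$, the quantity $C$ diverges at the horizon radius and is below $3$ for large $\RR$. By Eqs.(\ref{sys}) and (\ref{fifth}), it strictly decreases wherever $C\geq3$. So for $b=3$ or $b=c_*$, the condition $C<b$ means $\RR>\RR_b$, where $\RR_b$ is the unique root of $C=b$ outside the horizon radius. For $Q=0$ this reads
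\[
\frac{2M}{\RR}<1-\frac{\left(b-\sqrt{b^2-5}\right)^2}{25}.
\]
The right-hand side is $24/25$ for $b=3$ and about $0.963$ for $b=c_*$. At $\RR_b$ we have $\ell=b-2w_2\geq13/5$. Equation (\ref{surf}) then shows that $w_2\to0$ as $|Q|\to M$, and that
\[
\sup(1+Z)\sim\sqrt{\frac{b^2-1}{1-Q^2/M^2}}\qquad(|Q|\to M).
\]

For comparison, a thin layer has surface density and pressure proportional to $-2[w]$ and $[k+w]$, where brackets denote the outward jump. Its DEC requires $[c]\leq0$. The thin-layer gravastars of Horvat et al. (2009) therefore have $C<3$. The smooth solutions with $3\leq C<c_*$ are more compact than all of them at the same mass and charge.

\subsection{Distribution of the Charge}

In the shell, the Bianchi identity gives
\[
\frac{d}{dr}(N^2\tilde p)=\frac{N^2}{r^4}\frac{dq^2}{dr},
\]
and at a jump Eq.(\ref{e2}) gives $[\tilde p]=[q^2]/r^4$. Since $\tilde p$ is positive in the shell and zero outside, $q^2$ must decrease somewhere. As $q(0)=0$, every gravastar contains charge of both signs. For $Q=0$ it is a spherical capacitor with a Schwarzschild exterior. This is consistent with Cattoen et al. (2005), because the electric field makes the total stress anisotropic.

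\subsection{Size of the de Sitter Core}

Every regular body obeying the DEC has $c>-1$. Indeed, $c\leq-1$ implies $k<-1$ and hence $\dot c\leq\GG<0$. Once $c\leq-1$, it would stay so at all larger radii, including the exterior. But $c\to3$ at infinity.

Suppose that the body is de Sitter for $r\leq r_0$. Then Eq.(\ref{dScurve}) gives $4w-1/w>-1$ at $r_0$, or $w>(\sqrt{17}-1)/8$. Therefore
\begin{equation}\label{core}
H^2r_0^2=\frac{(1+4\beta)\rho(0)r_0^2}{3}<\frac{23+\sqrt{17}}{32}\approx0.848.
\end{equation}
The next subsection shows that this bound is sharp.

\subsection{Length, Energy and Entropy of the Shell}

We use the definitions of Sharif and Waseem (2019), with the Mazur-Mottola entropy density $\sigma\sqrt{p/2\pi}$ and a constant $\sigma>0$. In our variables,
\[
\mathcal L=\int r\,dx,\qquad
\mathcal E=\frac12\int\left(\frac{A}{1+2\beta}+z\right)dr,\qquad
\mathcal S=\sigma\sqrt{\frac{8\pi}{1+2\beta}}\int r^2\sqrt A\,dx,
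\]
where the integrals run over the shell. For the conformal solutions of subsection \textbf{4.3}, each of $A$, $z$ and $-\dot w$ equals $K/4+O(1)$. As $K\to\infty$ at fixed $M,Q,\RR$, we obtain
\begin{gather*}
\mathcal L\sim\frac{4\RR(w_\infty-w_2)}{K},\qquad
\mathcal E\to\frac{(1+\beta)\RR(w_\infty^2-w_2^2)}{2(1+2\beta)},\\
\mathcal S\sim2\sigma\RR^2(w_\infty-w_2)\sqrt{\frac{8\pi}{(1+2\beta)K}}.
\end{gather*}
Thus for $C<3$ the shell can be arbitrarily thin and its entropy arbitrarily small.

The length and entropy can also be arbitrarily large. Let $|Q|<M$ and $C<c_*$. Let $P_0=(w_0,c_0)$ be any point of the de Sitter curve with $c_0>-1$, which is the condition (\ref{core}). Fix a reference arc from the de Sitter curve to $P$, as given by subsection \textbf{4.5}. It lies in a strip $0<w_-\leq w\leq w_+<1$. It starts with $\ell<1$ and, by Eq.(\ref{surf}), ends with $\ell>1$. Choose $\varepsilon>0$ so small that $|\ell-1|>\varepsilon$ at both ends and
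\[
4\varepsilon<1-w_+,\qquad 3\varepsilon<(1-w_+-\varepsilon)^2.
\]
We build an arc from $P_0$ to $P$ in three steps.

First, a conformal shell with large $K$ leads from $P_0$ to a point with $w$ as small as we please and $k$ as close to $c_0$ as we please. Continue with $A=w$, so that
\[
\dot w=w(k-1),\qquad \dot k=1-w^2-k^2-3w(k-1).
\]
On the invariant line $w=0$, the solution with $k(0)=c_0>-1$ tends to $k=1$. Near any bounded part of this line we have $y<0$, so the nearby solutions with $w>0$ are arcs. By continuous dependence, arcs from $P_0$ reach points with $w=\omega>0$ at which both $\omega$ and $|k-1|$ are arbitrarily small.

Second, take $A=k\omega$. Then $w$ stays equal to $\omega$, while $\dot k=1-\omega^2-k^2$ moves $k$ monotonically towards $\sqrt{1-\omega^2}$. We may therefore assume that $\omega<w_-$, $k\geq1/2$, $y<0$ and $|\ell-1|\leq\varepsilon$ throughout this step. Continue until the radius has doubled, from $r_b/2$ to $r_b$. This layer contributes
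\begin{equation}\label{long}
\int r\,dx=\frac{r_b}{2\omega},\qquad
\int r^2\sqrt A\,dx=\int r\sqrt{\frac k\omega}\,dr\geq\frac{3r_b^2}{8\sqrt{2\omega}}.
\end{equation}

Third, take $A=\varepsilon w$. Equation (\ref{arc}) gives
\[
\dot\ell=1-\ell^2+2\varepsilon w,\qquad \dot w=w(\ell-w-\varepsilon).
\]
While $w\leq w_+$, the strip $|\ell-1|\leq\varepsilon$ is forward invariant. In it, $y=\ell^2-1-(\ell-w)^2<0$ and $\dot w\geq w(1-w_+)/2$. The solution is thus an arc that runs up to $w_+$ along a graph $\ell=g(w)$, with
\begin{equation}\label{growth}
\frac{d\ln r}{dw}\leq\frac{2}{1-w_+}.
\end{equation}
The function $\ell-g(w)$ changes sign along the reference arc, so the two arcs meet. From a meeting point we follow the reference arc to $P$.

The reference arc is fixed, so Eq.(\ref{growth}) bounds $\RR/r_b$ independently of $\omega$. By Eq.(\ref{long}), $\mathcal L/\RR$ and $\mathcal S/\RR^2$ tend to infinity as $\omega\to0$. The smoothing of subsection \textbf{4.5} preserves $P_0,M,Q,\RR$ and changes these integrals by arbitrarily small amounts. We have proved the following.

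\begin{result}
A de Sitter core of radius $r_0$ in a regular body obeying the DEC satisfies $H^2r_0^2<(23+\sqrt{17})/32$. Conversely, let $|Q|<M$ and $C<c_*$. Every positive value of $H^2r_0^2$ below this bound occurs in smooth gravastars with the given $M$, $Q$ and $\RR$. Among these gravastars, the proper length and the entropy of the shell are unbounded.
\end{result}

In particular, the Mazur-Mottola entropy has no maximum in this class and can exceed the Bekenstein-Hawking entropy for the same mass and charge. Initial data with unbounded entropy at fixed mass and area are known (Sorkin et al. 1981; Hsu and Reeb 2008), and the mechanism here, a large proper volume, is the same. The present examples are static solutions obeying the DEC. The statement concerns the classical entropy formula, which need not remain physically valid in a very long and dilute shell.

\section{Concluding Remarks}

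We have determined the exact range of mass, charge and radius of a regular charged gravastar with the Mazur-Mottola EoS in $R+2\beta T$ gravity. The range is the same for all $\beta>-1/4$. At fixed geometry, the coupling divides the core density by $1+4\beta$ and the shell density by $1+2\beta$.

The conformal solutions of Usmani et al. (2011) and Sharif and Waseem (2019) have a singular center and need surface stresses. A time-dependent conformal Killing vector removes both defects, and the resulting Legendre family covers exactly the range $2Q^2<3M\RR$, $C<3$. Without the symmetry, the sheets of charge can be removed as well, and the range extends to $C<c_*$. Unlike the continuous models of Horvat et al. (2009), these gravastars are made of isotropic fluid. They come arbitrarily close to the limit that the DEC imposes on all regular charged fluid spheres. The same condition keeps the core a definite distance from its de Sitter horizon, but places no bound on the shell entropy when $|Q|<M$.

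Two limitations should be noted. As in the earlier conformal models, the charge distribution is obtained from the field equations, and no law relating it to the fluid density is imposed. Also, our results concern equilibrium configurations, and we make no claim about their dynamical stability.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Andr\'{e}asson, H.: Commun. Math. Phys. \textbf{288}, 715 (2009), arXiv:0804.1882
\item Bhar, P., Rej, P.: arXiv:2108.06989 (2021)
\item Bondi, H.: Proc. R. Soc. Lond. A \textbf{282}, 303 (1964)
\item Cattoen, C., Faber, T., Visser, M.: Class. Quantum Grav. \textbf{22}, 4189 (2005)
\item Das, A., et al.: Phys. Rev. D \textbf{95}, 124011 (2017)
\item Harko, T., Lobo, F.S.N., Nojiri, S., Odintsov, S.D.: Phys. Rev. D \textbf{84}, 024020 (2011)
\item Horvat, D., Iliji\'{c}, S.: Class. Quantum Grav. \textbf{24}, 5637 (2007)
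\item Horvat, D., Iliji\'{c}, S., Marunovi\'{c}, A.: Class. Quantum Grav. \textbf{26}, 025003 (2009), arXiv:0807.2051
\item Hsu, S.D.H., Reeb, D.: Phys. Lett. B \textbf{658}, 244 (2008), arXiv:0706.3239
\item Karageorgis, P., Stalker, J.G.: Class. Quantum Grav. \textbf{25}, 195021 (2008), arXiv:0707.3632
\item Lemos, J.P.S., Zanchin, V.T.: Phys. Rev. D \textbf{83}, 124005 (2011), arXiv:1104.4790
\item Maartens, R., Maharaj, S.D., Tupper, B.O.J.: Class. Quantum Grav. \textbf{12}, 2577 (1995)
\item Mazur, P.O., Mottola, E.: Proc. Natl. Acad. Sci. USA \textbf{101}, 9545 (2004)
\item Rahaman, F., Choudhury, B.S., Sanyal, A., Islam, A., Samanta, B.: arXiv:2604.09719 (2026)
\item Sharif, M., Waseem, A.: arXiv:1911.08316 (2019)
\item Sorkin, R.D., Wald, R.M., Zhang, Z.J.: Gen. Relativ. Gravit. \textbf{13}, 1127 (1981)
\item Tiwari, R.N., Rao, J.R., Kanakamedala, R.R.: Phys. Rev. D \textbf{30}, 489 (1984)
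\item Tupper, B.O.J., Keane, A.J., Carot, J.: Class. Quantum Grav. \textbf{29}, 145016 (2012), arXiv:1206.6508
\item Usmani, A.A., et al.: Phys. Lett. B \textbf{701}, 388 (2011), arXiv:1012.5605
\item Visser, M., Wiltshire, D.L.: Class. Quantum Grav. \textbf{21}, 1135 (2004)
\end{list}

\end{document}
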